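\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sample covariance matrices and their minors]{A short proof of the central limit theorem for a sample covariance matrix and its minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipolloni and Erd\H{o}s showed that the change in a linear eigenvalue statistic of a sample covariance matrix, when one row and column are removed, has Gaussian fluctuations of order $N^{-1/2}$. We give a short, self-contained proof of their theorem, based on the Sherman--Morrison formula and Burkholder's inequality. No local law is assumed. The proof covers the same $H^2$ test functions and all complex entry distributions that they allow. It also improves the rates of convergence and removes their gap condition on the aspect ratio.
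\end{abstract}

\maketitle

\section{Introduction}

Let $\wt X$ be an $M\times N$ matrix with centered i.i.d.\ entries, where $M$ and $N$ are comparable. The eigenvalue density of the sample covariance matrix $\wt W=\wt X^*\wt X$ follows the Marchenko--Pastur law \cite{MP}. For regular $f$, the linear statistic $\Tr f(\wt W)$ has Gaussian fluctuations of order one \cite{BS,Jon,Shc}. Joint fluctuations of minors of macroscopically different sizes are governed by the Gaussian free field, as shown by Borodin \cite{Bor} for Wigner matrices and by Dumitriu and Paquette \cite{DP} for sample covariance matrices.

For the minor $W$ that is only one dimension smaller, the order one fluctuations cancel in
\[
f_N:=\Tr f(\wt W)-\Tr f(W).
\]
Cipolloni and Erd\H{o}s \cite{CE} proved that $f_N$ is asymptotically Gaussian on the scale $N^{-1/2}$ for $f\in H^2$, with a rate of convergence for every moment. Their work follows that of Erd\H{o}s and Schr\"oder \cite{ES} on Wigner matrices; see also \cite{GZ} for $\beta$-Jacobi ensembles. For analytic $f$, and without rates, Sodin \cite{Sod} rederived the Wigner result from the Markov--Krein correspondence, and D\"ornemann and Dette \cite{DD} treated general population covariances under weaker moment assumptions.

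To our knowledge, the proof in \cite{CE} has been the only one of the full statement. It relies on the averaged and entrywise local laws of \cite{AEK,BEKYY}, a Hermitian linearization, and the fluctuation averaging estimates of \cite{EKY}. Higher moments are handled by a cumulant expansion for cyclic products of arbitrarily many resolvents, and the hard edge needs its own analysis.

Our proof uses none of these tools. It rests on three observations.
\begin{enumerate}
\item The difference $f_N$ minus its limit is \emph{exactly} an integral of $\log(1+\zeta(z))$, where $\zeta$ is a suitably normalized quadratic form in the removed column $\x$. This normalization makes all estimates uniform at the hard edge.
\item A non-optimal local estimate suffices to linearize the logarithm, and it follows from one moment computation using exchangeability of the columns.
\item The linear term is a single quadratic form $\x^*B\x$, with $B$ independent of $\x$ and $\|B\|\lesssim\log N$. Its moments satisfy the Gaussian recursion, so products of more than two resolvents never appear.
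\end{enumerate}

The individual ideas have precedents. The logarithmic formula is Krein's trace formula \cite{Kre}, and linearizing it is the idea of \cite{Sod}. The moment computation in (2) is a version of the Stein-type method of G\"otze, Naumov and Tikhomirov \cite{GNT,GT}. We combine it with a cutoff, as was done in another setting in \cite{BES}, and with the continuity argument that is standard in proofs of local laws. Removing one column to compute the trace of two resolvents goes back to \cite{BS}; see \cite{NY} for transposed resolvents. Normality of quadratic forms is classical \cite{dJ} and was applied to entries of $f(\wt W)$ in \cite{ORS}. That conditioning on the minor could give normality of $f_N$ is mentioned, but not carried out, in \cite[Section 5]{CE}. Our contribution is to arrange these ideas into an elementary proof that retains the $H^2$ regularity and the rates.

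\section*{Notation}
We write $\alpha\lesssim\beta$ or $\alpha=\OO(\beta)$ if $|\alpha|\le C\beta$, and $\alpha\asymp\beta$ if $\alpha\lesssim\beta\lesssim\alpha$. Constants may depend on those in \eqref{mom}, on $R$ and $\|f\|_{H^2}$ in Theorem \ref{main}, and on fixed exponents. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\mathrm{tr}}$, and $\|Y\|_p:=(\E|Y|^p)^{1/p}$. Spectral parameters are written $z=E\pm i\eta$ with $\eta>0$. Logarithms are principal, and $N$ is large.

\section{Main Results}

Write $\wt X=[\x|X]$, where $\x\in\C^M$ is the first column, so that $\wt W=\wt X^*\wt X$ and $W=X^*X$. Put $\omega:=(MN)^{-1/2}$. We assume that the entries of $\wt X$ are i.i.d., real or complex, and that
\begin{equation}\label{mom}
\E\wt X_{i\mu}=0,\quad \E|\wt X_{i\mu}|^2=\omega,\quad \E|\wt X_{i\mu}|^p\le C_p\,\omega^{p/2}\ \ (p\in\mathbb N),\quad c_1\le\phi:=\frac MN\le c_2,
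\end{equation}
with positive constants independent of $N$. Let $\sigma_2:=\omega^{-1}\E\wt X_{i\mu}^2$ and $\sigma_4:=\omega^{-2}\E|\wt X_{i\mu}|^4$. The edges and the density of the Marchenko--Pastur law are
\[
\gamma_\pm:=r+\frac1r\pm2,\qquad \rho_\phi(E):=\frac{r}{2\pi E}\sqrt{(E-\gamma_-)(\gamma_+-E)},\qquad\text{where } r:=\sqrt\phi .
\]
We parametrize $[\gamma_-,\gamma_+]$ by $E_\vartheta:=r+r^{-1}-2\cos\vartheta$, $\vartheta\in[0,\pi]$, and set
\begin{equation}\label{alpha}
\alpha_n:=\frac2\pi\int_0^\pi f'(E_\vartheta)\sin\vartheta\,\sin((n+1)\vartheta)\,d\vartheta,\qquad n\ge0 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{mom}, and let $f\in H^2(\R)$ be real valued and supported in $[-R,R]$. Define
\begin{align}
\Omega_f&:=p_\phi f(0)+\int_{\gamma_-}^{\gamma_+}f(E)\,\frac{r}{4\pi^2E\rho_\phi(E)}\Big(1+\frac{r-r^{-1}}{E}\Big)dE,\label{Omega}\\
V_f&:=(\sigma_4-1)\alpha_0^2+\sum_{n\ge1}\big(1+|\sigma_2|^{2n+2}\big)\alpha_n^2,\label{V}
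\end{align}
where $p_\phi=0,\frac12,1$ for $\phi>1$, $\phi=1$, $\phi<1$, respectively. Let $\Delta_f$ be a centered Gaussian variable of variance $V_f$. Then, for any fixed $\epsilon>0$ and $n\in\mathbb N$,
\begin{align}
\E f_N&=\Omega_f+\OO(N^{-3/4+\epsilon}),\label{mean}\\
\E\big(\sqrt N(f_N-\Omega_f)\big)^n&=\E\Delta_f^n+\OO(N^{-1/4+\epsilon}).\label{moments}
\end{align}
In particular, $f_N-\Omega_f\to0$ in probability. If $V_f$ converges, for instance if $\phi,\sigma_2,\sigma_4$ are fixed, then $\sqrt N(f_N-\Omega_f)$ converges in distribution to the centered Gaussian with the limiting variance.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{CE}. There the errors in \eqref{mean} and \eqref{moments} are $N^{-2/3+\epsilon}$ and $N^{-1/6+\epsilon}$, and either $\phi=1$ or $|\phi-1|\ge d_*>0$. The test function lies in $H_0^2$ of a small neighborhood of $[\gamma_-,\gamma_+]$, so its extension by zero is admissible here. For $\phi\neq1$ that neighborhood excludes the origin, so the term $p_\phi f(0)$ is absent.
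\end{remark}

\begin{remark}
In \cite{CE} the variance is written as $V_{f,1}+(\sigma_4-1)V_{f,2}+|\sigma_2|^2V_{\sigma_2}$. Since $r^{-1}E\rho_\phi(E)\,dE=\frac2\pi\sin^2\vartheta\,d\vartheta$, Parseval's identity gives
\[
V_{f,2}:=\Big(\int_{\gamma_-}^{\gamma_+} f'\,\frac{E\rho_\phi}{r}\,dE\Big)^2=\alpha_0^2,\qquad V_{f,1}:=\int_{\gamma_-}^{\gamma_+} (f')^2\,\frac{E\rho_\phi}{r}\,dE-V_{f,2}=\sum_{n\ge1}\alpha_n^2 .
\]
For $|\sigma_2|=1$ one has $V_{\sigma_2}:=V_{f,1}$. For $|\sigma_2|<1$ the definition is
\[
V_{\sigma_2}:=\frac1{2\pi^2}\Re\iint f'(E)f'(E')\big[J(w\overline{w'})-J(ww')\big]dE\,dE',\qquad J(u):=\frac{|\sigma_2|^2u^2}{1-|\sigma_2|^2u},
\]
where $w=w(E+i0)$ and $w'=w(E'+i0)$ are given by Lemma \ref{wlemma} below. Expand $J$, and use $\Re(u\bar v-uv)=2\Im u\,\Im v$ and $\frac1\pi\int f'\,\Im w^{n+1}dE=\alpha_n$. In both cases we get $V_{\sigma_2}=\sum_{n\ge1}|\sigma_2|^{2n}\alpha_n^2$, so the variance of \cite{CE} is \eqref{V}.
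\end{remark}

\section{Preliminaries}

For $z\in\C\setminus\R$ let $w=w(z)$ be the root of
\begin{equation}\label{weq}
w+\frac1w=r+\frac1r-z
\end{equation}
with $|w|<1$, and put
\[
b:=1-rw,\qquad a:=|1-w^2|,\qquad \kappa:=\min_\pm|z-\gamma_\pm|,\qquad \Psi:=(N\eta)^{-1/2}.
\]
(The Stieltjes transform of the Marchenko--Pastur law is $-b/z$.) The following elementary facts are checked in Appendix A.

\begin{lemma}\label{wlemma}
The function $w$ is analytic, $w(\bar z)=\overline{w(z)}$, $|w|\le1/\eta$, and $\Im w$ has the sign of $\Im z$. Moreover,
\begin{equation}\label{factor}
-zw=b\,(1-w/r),
\end{equation}
and for $z$ in a bounded set
\begin{equation}\label{wbounds}
1-|w|\gtrsim\eta,\qquad \eta\lesssim|b|\lesssim1,\qquad a\asymp\sqrt\kappa .
\end{equation}
On the real axis, $w(E_\vartheta+i0)=e^{i\vartheta}$. Outside $[\gamma_-,\gamma_+]$ the boundary value is real. It is negative on $(\gamma_+,\infty)$ and increases from $0$ to $1$ on $(-\infty,\gamma_-]$, with $w(0)=\min\{r,r^{-1}\}$.
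\end{lemma}

For a random variable $Y$ and a deterministic $\Phi>0$ we write $Y\prec\Phi$, or $Y=\OO_\prec(\Phi)$, if $\|Y\|_p\le C_{p,\epsilon}N^\epsilon\Phi$ for all $p\ge1$ and $\epsilon>0$, uniformly in $z$ and in any indices. By the inequalities of H\"older and Minkowski, such bounds can be added, multiplied and integrated. They imply that $|Y|\le N^\epsilon\Phi$ \emph{with overwhelming probability}, that is, outside an event whose probability decays faster than any power of $N$. Conversely, if $Y\prec N^C$ and $\Phi\ge N^{-C}$, then such an event can be discarded when proving $Y\prec\Phi$.

We import only one probabilistic estimate, a consequence of Burkholder's inequality \cite{Bur}: martingale differences $d_i$ satisfy $\|\sum_i d_i\|_p^2\le C_p\sum_i\|d_i\|_p^2$ for $p\ge2$. Revealing the coordinates of $\x$ one at a time, and applying this once to a linear form and twice to a quadratic form, gives
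\begin{equation}\label{LD}
\|\mathbf v^*\x\|_p\lesssim\omega^{1/2}|\mathbf v|,\qquad \|\mathbf u_1^*T\mathbf u_2-\E\,\mathbf u_1^*T\mathbf u_2\|_p\lesssim\omega\|T\|_{\HS},\qquad \mathbf u_1,\mathbf u_2\in\{\x,\bar\x\},
\end{equation}
for any deterministic vector $\mathbf v$ and matrix $T$. In particular $|\x|^2\prec1$. We also apply \eqref{LD} conditionally on $X$, and we write $\E_\x:=\E(\,\cdot\,|X)$.

Let $A:=XX^*$ and $\wt A:=\wt X\wt X^*=A+\x\x^*$. Denote their resolvents by $G=(A-z)^{-1}$ and $\wt G=(\wt A-z)^{-1}$, and let $q:=\x^*G\x$. The Sherman--Morrison formula reads
\begin{equation}\label{SM}
\wt G=G-\frac{G\x\x^*G}{1+q},\qquad \x^*\wt G=\frac{\x^*G}{1+q},\qquad 1-\x^*\wt G\x=\frac1{1+q}.
\end{equation}
Since $|G\x|^2=|G^*\x|^2=|\Im q|/\eta\le|1+q|/\eta$, it implies
\begin{equation}\label{trivial}
\|\wt G-G\|_{\mathrm{tr}}\le\frac1\eta,\qquad |1+q|^{\pm1}\le1+\frac{|\x|^2}\eta .
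\end{equation}
We work with the normalized quantities
\[
K:=bG,\qquad \zeta:=\x^*K\x-rw,\qquad \theta:=\E_\x\zeta=\omega\Tr K-rw ,
\]
and we define $\wt K:=b\wt G$ and $\wt\theta:=\omega\Tr\wt K-rw$ likewise. Thus
\[
1+\zeta=b(1+q),\qquad 1+\theta=b(1+\omega\Tr G).
\]
By \eqref{trivial} and the identity $\eta\|G\|_{\HS}^2=|\Im\Tr G|$, we have the deterministic bounds
\begin{equation}\label{ward}
|\wt\theta-\theta|\lesssim\Psi^2,\qquad \omega\|K\|_{\HS}\lesssim\Psi\,|1+\theta|^{1/2}.
\end{equation}

Fix a small $\delta>0$ and define
\[
D:=\{E\pm i\eta:\ |E|\le R,\ 0<\eta\le1\},\qquad \mathbf S:=\{z\in D:\ N\eta\kappa\ge N^{2\delta}\}.
\]
On $\mathbf S$ we have $\eta\gtrsim N^{-1}$ and $\Psi\lesssim N^{-\delta}a$. Hence, by \eqref{wbounds} and \eqref{trivial}, the variables $\theta$, $\wt\theta$, $(1+\zeta)^{\pm1}$ and $\log(1+\zeta)$ are $\OO_\prec(N^C)$ there. This allows us to discard exceptional events below.

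\begin{lemma}\label{local}
Uniformly in $z\in\mathbf S$,
\[
|\theta|+|\wt\theta|\prec\Psi^{3/2}a^{-1/2}\lesssim\Psi,\qquad \omega\|K\|_{\HS}\prec\Psi,\qquad \zeta\prec\Psi,\qquad \frac1{1+\zeta}-1\prec\Psi .
\]
\end{lemma}

\begin{proof}
It suffices to bound $\wt\theta$. The other claims then follow from \eqref{ward} and \eqref{LD}, because $|\zeta|\le1/2$ with overwhelming probability.

\emph{Step 1: an identity.} Let $\x_\mu$ be the $\mu$-th column of $\wt X$, and let $\zeta_\mu$ be defined like $\zeta=\zeta_1$ with this column removed. By \eqref{SM}, $\x_\mu^*\wt G\x_\mu=1-b/(1+\zeta_\mu)$. The sum of these terms over $\mu$ is $\Tr\wt A\wt G=M+z\Tr\wt G$. With \eqref{factor}, this gives
\[
\frac1N\sum_\mu\frac1{1+\zeta_\mu}=1+\frac{r-w}{wb}\,\wt\theta .
\]
Multiply by $1+\wt\theta$, subtract $1$, and use $wb+r-w=r(1-w^2)$ to obtain
\begin{equation}\label{sce}
\wt\theta\,\Big(1+\frac{r-w}{r(1-w^2)}\,\wt\theta\Big)=\frac{wb}{r(1-w^2)}\cdot\frac1N\sum_\mu\frac{\wt\theta-\zeta_\mu}{1+\zeta_\mu}.
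\end{equation}
Put $\varrho:=\frac{ra}{16(1+r)}\le\frac18$. If $|\wt\theta|\le2\varrho$, the bracket on the left has real part at least $1/2$.

\emph{Step 2: moments with a cutoff.} Define the $1$-Lipschitz map $\chi:\C\to\C$ by $\chi(u)=u$ for $|u|\le\varrho$, and $\chi(u)=(2\varrho-|u|)_+\,u/|u|$ otherwise. Let $Y:=\chi(\theta)$ and $\wt Y:=\chi(\wt\theta)$. Fix $p\in\mathbb N$ and let $h(u):=\bar u|u|^{2p-2}$. Then
\[
\wt\theta\,h(\wt Y)=|\wt\theta|\,|\wt Y|^{2p-1}\ge|\wt Y|^{2p}.
\]
If $\wt Y\ne0$, then $|\wt\theta|\le2\varrho$, and so $|\theta|\le1/2$ by \eqref{ward}. We multiply \eqref{sce} by $h(\wt Y)$ and take real parts and expectations. As $\wt\theta$ is a symmetric function of the columns, all $\mu$ contribute equally. Therefore
\begin{equation}\label{stein}
\E|\wt Y|^{2p}\lesssim\frac1a\,\big|\E\,Uh(\wt Y)\big|,\qquad U:=\mathbf 1_{|\theta|\le1/2}\,\frac{\wt\theta-\zeta}{1+\zeta}.
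\end{equation}
Compare $U$ with $U_0:=\mathbf 1_{|\theta|\le1/2}\,(\theta-\zeta)/(1+\theta)$. By \eqref{LD} and \eqref{ward}, $U_0\prec\Psi$. In particular, with overwhelming probability $|\theta|\le1/2$ implies $|1+\zeta|\ge1/4$, and so
\[
U-U_0=\mathbf 1_{|\theta|\le1/2}\Big(\frac{\wt\theta-\theta}{1+\zeta}+\frac{(\theta-\zeta)^2}{(1+\zeta)(1+\theta)}\Big)\prec\Psi^2 .
\]
Since $\E_\x U_0=0$ and $Y$ depends only on $X$, we have $\E\,U_0h(Y)=0$. Thus
\[
\E\,Uh(\wt Y)=\E\,(U-U_0)h(\wt Y)+\E\,U_0\big(h(\wt Y)-h(Y)\big).
\]
Here $|h(\wt Y)-h(Y)|\lesssim\Psi^2(|\wt Y|+\Psi^2)^{2p-2}$, because $|\wt Y-Y|\lesssim\Psi^2$. For $m:=\|\wt Y\|_{2p}$, H\"older's inequality and \eqref{stein} now give
\[
m^{2p}\lesssim\frac{N^\epsilon}{a}\Big(\Psi^2m^{2p-1}+\Psi^3(m+\Psi^2)^{2p-2}\Big).
\]
Hence either $m\le\Psi^2$ or $m^2\lesssim N^\epsilon a^{-1}(\Psi^2m+\Psi^3)$. As $\Psi\lesssim a\le2$, in both cases
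\begin{equation}\label{Ybound}
\wt Y\prec\Psi^{3/2}a^{-1/2}\lesssim N^{-3\delta/2}\varrho .
\end{equation}

\emph{Step 3: removing the cutoff.} We always have $|\wt\theta|\le r(2+r)/\eta$ and $a\ge1-\eta^{-2}$. So $|\wt\theta|<\varrho/2$ when $\eta$ equals a large constant $\eta_*$. Join $z$ to the height $\eta_*$ by a vertical segment. The condition $N\eta\kappa\ge N^{2\delta}$ persists along it, so \eqref{Ybound} holds at each of its points. At each point, therefore, $|\wt\theta|/\varrho\notin[\frac12,\frac32]$ with overwhelming probability. On the segment, $|\wt\theta|/\varrho$ is Lipschitz with a deterministic constant $N^C$. A union bound over a grid of mesh $N^{-C-1}$ shows that, with overwhelming probability, it stays below $1/2$ at all grid points down to $z$. On this event $\wt\theta=\wt Y$ at $z$, and \eqref{Ybound} completes the proof.
\end{proof}

\section{Mean and variance computation}

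We use a first order Helffer--Sj\"ostrand formula. For $z=E\pm i\eta\in D$ let
\[
k(z):=\frac1\pi\partial_{\bar z}\big[(1-\eta)f'(E)\big]=\frac1{2\pi}\big[(1-\eta)f''(E)\mp if'(E)\big],\qquad L[S]:=\int_Dk(z)S(z)\,d^2z .
\]
On every horizontal line, $k$ has $L^2(dE)$-norm, and hence $L^1(dE)$-norm, of order at most one. Suppose that $S$ is analytic off $\R$, that $S(\bar z)=\overline{S(z)}$, and that $|S|\le C_S(1+|\log\eta|)$ on $D$. Integration by parts on $D\cap\{|\Im z|>\eta\}$ leaves only the two inner boundary terms, and we obtain
\begin{equation}\label{stokes}
L[S]=\lim_{\eta\downarrow0}\frac1\pi\int_\R f'(E)\,\Im S(E+i\eta)\,dE .
\end{equation}
In particular, $L[w^{n+1}]=\alpha_n$ by Lemma \ref{wlemma}.

Let $\lambda_j$ and $\wt\lambda_j$ be the eigenvalues of $A$ and $\wt A$. Since $1+q=\det(\wt A-z)/\det(A-z)$, we have
\[
\log(1+q)=\sum_{j=1}^M\int_{\lambda_j}^{\wt\lambda_j}\frac{dt}{t-z}.
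\]
Indeed, both sides are analytic logarithms of $1+q$ that vanish at infinity. By \eqref{stokes}, $L[\log(1+q)]=\sum_j\int_{\lambda_j}^{\wt\lambda_j}f'=\Tr f(\wt A)-\Tr f(A)$. The matrices $\wt W,W$ have the same nonzero eigenvalues as $\wt A,A$, respectively. Counting the zero eigenvalues gives
\begin{equation}\label{krein}
f_N=f(0)+L[\log(1+q)] .
\end{equation}

\subsection{Leading term: calculation of the mean}

Lemma \ref{local} suggests replacing $1+q$ by $1/b$ in \eqref{krein}. We claim that this produces $\Omega_f$:
\begin{equation}\label{lead}
f(0)-L[\log b]=\Omega_f .
\end{equation}
By \eqref{stokes}, the left side is $f(0)+\int f'\xi$, where $\xi(E):=-\frac1\pi\lim_{\eta\downarrow0}\arg b(E+i\eta)\in[0,1]$. By Lemma \ref{wlemma}, $\xi=0$ outside $[0,\gamma_+]$. On $(0,\gamma_-)$ we have $\xi=1$ if $r>1$ and $\xi=0$ if $r<1$. Inside the spectrum, $\xi(E_\vartheta)=-\frac1\pi\arg(1-re^{i\vartheta})$, which tends to $1-p_\phi$ as $\vartheta\to0$ and to $0$ as $\vartheta\to\pi$. So the only possible jump of $\xi$ is at the origin, and its size is $1-p_\phi$. Moreover,
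\[
-\frac{d\,\xi(E_\vartheta)}{d\vartheta}=\frac{r-\cos\vartheta}{\pi E_\vartheta}=\frac1{2\pi}\Big(1+\frac{r-r^{-1}}{E_\vartheta}\Big),\qquad \frac{dE_\vartheta}{d\vartheta}=\frac{2\pi}rE_\vartheta\,\rho_\phi(E_\vartheta).
\]
Integration by parts gives \eqref{lead}.

The imaginary parts of $b$ and $1+q$ have opposite signs, so their principal logarithms add. Subtracting \eqref{lead} from \eqref{krein}, we get the exact formula
\begin{equation}\label{exact}
f_N-\Omega_f=L[\log(1+\zeta)] .
\end{equation}
Set $\eta_0:=N^{-1/2+\delta}$ and $D_0:=\{z\in D:\eta\ge\eta_0\}$. Then $D_0\subset\mathbf S$, because $\kappa\ge\eta$. Define
\[
B:=\int_{D_0}k(z)K(z)\,d^2z,\qquad F_N:=\x^*B\x-\omega\Tr B=\int_{D_0}k\,(\zeta-\theta)\,d^2z .
\]
The matrix $B$ is Hermitian and independent of $\x$. Since $\|K\|\lesssim1/\eta$, it satisfies $\|B\|\lesssim\log N$ deterministically.

\begin{lemma}\label{linear}
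We have $f_N-\Omega_f=F_N+\OO_\prec(N^{-3/4+2\delta})$.
\end{lemma}

\begin{proof}
On $\mathbf S$, Lemma \ref{local} gives
\[
\log(1+\zeta)=\zeta+\OO_\prec(\Psi^2)=\zeta-\theta+\OO_\prec(\Psi^{3/2}a^{-1/2}).
\]
By Cauchy--Schwarz and $a\asymp\sqrt\kappa$, we have $\int|k|\,a^{-1/2}dE\lesssim1$. Hence $D_0$ contributes $F_N$ to \eqref{exact}, with an error $\OO_\prec\big(\int_0^1\Psi^{3/2}d\eta\big)=\OO_\prec(N^{-3/4})$.

Now fix $\eta<\eta_0$. If $z\in\mathbf S$, then $\log(1+\zeta)\prec\Psi$. The remaining values of $E$ lie within $N^{2\delta}\Psi^2$ of $\gamma_\pm$, so by Cauchy--Schwarz the integral of $|k|$ over them is $\OO(N^\delta\Psi)$. For these values we use $\log(1+\zeta)\prec1+|\log\eta|$, which follows from \eqref{wbounds} and \eqref{trivial}. The contribution of $D\setminus D_0$ is thus
\[
\OO_\prec\Big(N^\delta\int_0^{\eta_0}\frac{1+|\log\eta|}{\sqrt{N\eta}}\,d\eta\Big)=\OO_\prec(N^{-3/4+2\delta}).\qedhere
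\]
\end{proof}

Since $\E F_N=0$ and $\delta$ is arbitrary, this proves \eqref{mean}.

\subsection{Fluctuation term}

The conditional variance of $\sqrt NF_N$ given $X$ is
\begin{equation}\label{v}
v(B):=\frac1M\Big[\Tr B^2+|\sigma_2|^2\Tr BB^T+(\sigma_4-2-|\sigma_2|^2)\sum_iB_{ii}^2\Big].
\end{equation}
The next lemma evaluates the three terms. A prime marks quantities taken at $z'$.

\begin{lemma}\label{two}
Let $z,z'\in D_0$, and let either $(H,\tau)=(K',1)$ or $(H,\tau)=((K')^T,\sigma_2)$. Then
\begin{align}
\frac1M\Tr KH&=\frac{ww'}{1-|\tau|^2ww'}+\OO_\prec\Big(\frac{\Psi+\Psi'}{\eta\eta'}\Big),\label{trace}\\
\frac1M\sum_i|K_{ii}-w|&\prec\Psi .\label{diag}
\end{align}
\end{lemma}

\begin{proof}
Let $\wh\x:=\x$ in the first case and $\wh\x:=\bar\x$ in the second, so that $\E\,\x\wh\x^*=\omega\tau I$. Define $\wt H$ like $H$, with $\wt K'$ in place of $K'$. Put
\[
t:=\frac1M\Tr KH,\qquad \wt t:=\frac1M\Tr\wt K\wt H,\qquad \mathcal E:=\frac{\Psi+\Psi'}{\sqrt{\eta\eta'}} .
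\]
By Lemma \ref{local} and \eqref{trivial},
\[
t\prec(\eta\eta')^{-1/2},\qquad \omega\|KH\|_{\HS}\prec\frac{\Psi'}\eta\le\mathcal E,\qquad |\wt t-t|\lesssim\frac1{N\eta\eta'}\lesssim\mathcal E .
\]
From \eqref{SM} we get $\x^*\wt K=b\,\x^*K/(1+\zeta)$ and $\wt H=H-H\wh\x\wh\x^*H/(1+\zeta')$. Hence
\[
\frac1b\,\x^*\wt K\wt H\x=\frac1{1+\zeta}\Big[\x^*KH\x-\frac{(\x^*KH\wh\x)(\wh\x^*H\x)}{1+\zeta'}\Big].
\]
Recall that $\omega M=r$ and $\omega\Tr H=rw'+\theta'$. By \eqref{LD} and Lemma \ref{local}, the three quadratic forms on the right are, in order,
\[
rt+\OO_\prec(\mathcal E),\qquad \bar\tau rt+\OO_\prec(\mathcal E),\qquad \tau rw'+\OO_\prec(\Psi').
\]
The two denominators can be replaced by $1$ at a cost $\OO_\prec(\mathcal E)$. Therefore
\[
\frac1b\,\x^*\wt K\wt H\x=r\wt t\,\big(1-|\tau|^2rw'\big)+\OO_\prec(\mathcal E).
\]
By symmetry, the same holds with any column $\x_\mu$ in place of $\x$. We average over $\mu$. Since $\wt A\wt K=b+z\wt K$, the left side becomes, by \eqref{factor},
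\[
\frac1{Nb}\Tr\wt A\wt K\wt H=r(rw'+\wt\theta')+r^2\,\frac zb\,\wt t=r^2w'+\Big(r-\frac{r^2}w\Big)\wt t+\OO_\prec(\Psi').
\]
Comparing the two expressions yields $\wt t\,(1-|\tau|^2ww')=ww'+\OO_\prec(\mathcal E)$. As $|\tau|\le1$, we have $|1-|\tau|^2ww'|\gtrsim\max\{\eta,\eta'\}\ge\sqrt{\eta\eta'}$ by \eqref{wbounds}. This proves \eqref{trace}.

For \eqref{diag}, apply Lemma \ref{local} to $\wt X^*$, with $\delta/2$ in place of $\delta$. This replaces $r$ by $1/r$ and $b$ by $1-w/r$, and it leaves $w$ unchanged. Let $\zeta^{(i)}$ be the analogue of $\zeta$ for the $i$-th column of $\wt X^*$. The identity $-z\wt G=1-\wt X(\wt W-z)^{-1}\wt X^*$ and the last formula in \eqref{SM} give $-z\wt G_{ii}=(1-w/r)/(1+\zeta^{(i)})$. Thus, by \eqref{factor},
\[
\wt K_{ii}=\frac w{1+\zeta^{(i)}}=w+\OO_\prec(\Psi).
\]
Finally, $\frac1M\sum_i|K_{ii}-\wt K_{ii}|\le\frac1M\|K-\wt K\|_{\mathrm{tr}}\lesssim\Psi^2$ by \eqref{trivial}.
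\end{proof}

Let $\wh\alpha_n:=\int_{D_0}k\,w^{n+1}d^2z\in\R$. Integrate \eqref{trace} against $k(z)k(z')$ over $D_0\times D_0$, and expand the main term in a geometric series. The error is $\OO_\prec((N\eta_0)^{-1/2}\log N)$, so
\[
\frac1M\Tr B^2=\sum_{n\ge0}\wh\alpha_n^2+\OO_\prec(N^{-1/4}),\qquad \frac1M\Tr BB^T=\sum_{n\ge0}|\sigma_2|^{2n}\wh\alpha_n^2+\OO_\prec(N^{-1/4}).
\]
Similarly, \eqref{diag} gives $\frac1M\sum_i|B_{ii}-\wh\alpha_0|\prec N^{-1/2}$. Since $|B_{ii}|\lesssim\log N$, it follows that
\[
\frac1M\sum_iB_{ii}^2=\wh\alpha_0^2+\OO_\prec(N^{-1/2}).
\]
To remove the hats, note that $\|\alpha\|_{\ell^2}\lesssim1$ by Parseval's identity. Also, by $\alpha_n=L[w^{n+1}]$, Minkowski's inequality and \eqref{wbounds},
\[
\|\alpha-\wh\alpha\|_{\ell^2}\le\int_{D\setminus D_0}\frac{|k|\,d^2z}{\sqrt{1-|w|^2}}\lesssim\int_0^{\eta_0}\frac{d\eta}{\sqrt\eta}\lesssim N^{-1/4+\delta}.
\]
Inserting these estimates in \eqref{v} and comparing with \eqref{V}, we conclude that
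\begin{equation}\label{vV}
v(B)=V_f+\OO_\prec(N^{-1/4+\delta}).
\end{equation}

\section{Computation of the higher order moments}

Conditionally on $X$, no random matrix theory is left. Put $\y:=\omega^{-1/2}\x$, a vector with i.i.d.\ entries $y_i$ of unit variance. Let $g_n$ be the $n$-th moment of a standard real Gaussian.

\begin{lemma}\label{quadratic}
Let $B$ be any deterministic Hermitian $M\times M$ matrix, and let $Q:=M^{-1/2}(\y^*B\y-\Tr B)$. Then, for each fixed $n\in\mathbb N$,
\[
\E Q^n=g_n\,v(B)^{n/2}+\OO\big(M^{-1/2}\|B\|^n\big).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|B\|=1$. Let $B^\circ$ be the off-diagonal part of $B$, so that $\|B^\circ\|\le2$, and define
\[
u_i:=(B^\circ\y)_i,\qquad d_i:=B_{ii}(|y_i|^2-1),\qquad \ell_i:=\Re(\bar y_iu_i).
\]
Then $Q=M^{-1/2}\sum_i(d_i+\ell_i)$. Neither $u_i$ nor $Q_i:=Q-M^{-1/2}(d_i+2\ell_i)$ depends on $y_i$. By \eqref{LD}, all moments of $Q,Q_i,u_i,d_i,\ell_i$ are bounded. Let $\E_i$ denote the expectation over $y_i$. Since $\E_i(d_i+\ell_i)=0$, Taylor expansion gives, for $n\ge1$,
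\[
\E Q^{n+1}=\frac1{\sqrt M}\sum_i\E\,(d_i+\ell_i)(Q^n-Q_i^n)=\frac nM\sum_i\E\,\Gamma_iQ_i^{n-1}+\OO(M^{-1/2}),
\]
where, with $\sigma_3:=\E|y_1|^2\bar y_1$,
\[
\Gamma_i:=\E_i(d_i+\ell_i)(d_i+2\ell_i)=(\sigma_4-1)B_{ii}^2+3B_{ii}\Re(\sigma_3u_i)+|u_i|^2+\Re(\bar\sigma_2u_i^2).
\]
Replacing $Q_i^{n-1}$ by $Q^{n-1}$ costs another $\OO(M^{-1/2})$.

The sum $\sum_i\Gamma_i$ has expectation $Mv(B)$. Its random part consists of the real parts of
\[
3\sigma_3\sum_iB_{ii}(B^\circ\y)_i,\qquad \y^*(B^\circ)^2\y,\qquad \bar\sigma_2\,\y^T(B^\circ)^TB^\circ\y .
\]
The coefficient vector of the linear form and the matrices of the two quadratic forms have Euclidean, respectively Hilbert--Schmidt, norm $\OO(\sqrt M)$. Hence \eqref{LD} gives $\|\frac1M\sum_i\Gamma_i-v(B)\|_2\lesssim M^{-1/2}$, and so
\[
\E Q^{n+1}=n\,v(B)\,\E Q^{n-1}+\OO(M^{-1/2}).
\]
As $\E Q=0$ and $v(B)\lesssim1$, the lemma follows by induction.
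\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already proved \eqref{mean}. For the matrix $B$ of Section 4 we have $\sqrt NF_N=Q$ and $\|B\|\lesssim\log N$. Apply Lemma \ref{quadratic} conditionally on $X$, and then use \eqref{vV}. Since $g_n=0$ for odd $n$, only integer powers of $v(B)$ occur, and we get
\[
\E(\sqrt NF_N)^n=g_nV_f^{n/2}+\OO(N^{-1/4+2\delta}).
\]
In particular $\sqrt NF_N\prec1$. By Lemma \ref{linear} and H\"older's inequality, replacing $F_N$ by $f_N-\Omega_f$ changes the left side by $\OO(N^{-1/4+3\delta})$. Choosing $\delta\le\epsilon/3$ proves \eqref{moments}. The case $n=2$ gives convergence in probability. Convergence in distribution follows because a Gaussian law, degenerate or not, is determined by its moments.
\end{proof}

\appendix
\section{Proof of Lemma \ref{wlemma}}

The two roots of \eqref{weq} have product $1$, and neither lies on the unit circle when $z\notin\R$. So $w$ is well defined and analytic, and $w(\bar z)=\overline{w(z)}$. Multiplying \eqref{weq} by $w$ gives \eqref{factor}. Taking imaginary parts in \eqref{weq} gives
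\[
\Im z=(|w|^{-2}-1)\,\Im w .
\]
This determines the sign of $\Im w$, and it shows that $\eta\le1/|w|$, $1-|w|^2\ge\eta|w|$ and $|b|\ge r|\Im w|\ge r\eta|w|^2$. For bounded $z$, \eqref{weq} implies $|w|\asymp1$, and the first two claims in \eqref{wbounds} follow. The third follows from
\[
(1-w^2)^2=w^2(z-\gamma_-)(z-\gamma_+)
\]
and $\gamma_+-\gamma_-=4$. The boundary values are obtained by solving \eqref{weq} for real $z$, subject to $|w|\le1$ and $\Im w\ge0$. \qed

\end{document}
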